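\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\Hyp}{\mathbb H^3}
\newcommand{\nt}{\widetilde N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cone}{cone}

\title{A Short Proof of the Recognition Theorem for\\
Hyperbolic 3-Manifolds with Geodesic Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Frigerio and Petronio that the tilt
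algorithm, started from a geometric triangulation of a hyperbolic 3-manifold
with geodesic boundary, stops after finitely many moves and, unless it gets
stuck, returns the Kojima decomposition. Both toric and annular cusps are
allowed. Given Kojima's existence theorem, the proof is essentially linear
algebra in Minkowski space. In particular, convexity at a face where a
tetrahedron is glued to itself follows from the Cayley--Hamilton theorem.
We also obtain a lower sufficient height for the cusps and an explicit bound
on the number of moves.

\vspace{4pt}
\noindent MSC(2020): 57K32 (primary), 57Q15 (secondary).
\end{abstract}

\tableofcontents

\section*{Introduction}
The purpose of this paper is to simplify the theory behind the algorithmic
recognition of hyperbolic 3-manifolds with geodesic boundary. A cusped
manifold has a canonical decomposition, which Epstein and Penner~\cite{EP}
obtained from a convex hull in Minkowski space. Weeks~\cite{We} showed how to
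search for it: one lifts a geometric triangulation, detects the concave faces
by means of numbers called tilts, and removes them by local moves. For
manifolds with geodesic boundary the canonical decomposition is due to
Kojima~\cite{Ko} and the tilt formula to Ushijima~\cite{U1}. Frigerio and
Petronio~\cite{FP} built an algorithm from these ingredients. They proved that
it always stops, and that it returns Kojima's decomposition unless it reaches
a triangulation whose concave faces admit no move. Neither their theorem nor
ours excludes this last possibility. The algorithm was used for the
census~\cite{FMP}, and we know of no other complete proof of its correctness.

In~\cite{FP} the result is spread over Sections 4 to 7. We collect it in
Theorem~\ref{main} and prove it without using any lemma of that paper. The one
substantial fact we quote is Kojima's theorem, which defines the output and is
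quoted in~\cite{FP} as well. The gluing equations of~\cite[Section 2]{FP}
serve to produce the input, and we do not discuss them. The simplification
comes from three places:
\begin{itemize}
\item A move makes sense only if its tetrahedra are distinct in the manifold,
so one must show that a tetrahedron is never glued to itself along a concave
face. In~\cite{FP} this takes a case analysis with explicit tilts, a rigidity
statement for edge lengths, and several trigonometric identities. We observe
that the vertices involved are consecutive points of an orbit of the gluing
map, and we apply a linear recurrence satisfied by that orbit.
\item The toric cusps must be cut high enough. In~\cite{FP} a height is found
by distance estimates on the cut-locus and is then corrected to account for
pairs of cusps. We get both requirements at once by subtracting two linear
inequalities.
\item Termination is deduced in~\cite{FP} from separate counts of pairs of
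planes, pairs of horospheres, and mixed pairs. We replace them by one bound
on a time coordinate.
\end{itemize}

The remaining ideas are not new. The overall plan, the conditions on the
heights, and the formulae for the tilts are those of~\cite{FP,U1}; see
also~\cite{We,SW}. Gram matrices are a standard tool for truncated
tetrahedra~\cite{U2,He}. The passage from local to global convexity is
Delaunay's argument~\cite{De}. The monotonicity of a piecewise linear function
under moves underlies~\cite{ES,BI,TW}, as well as~\cite{FP}. Testing convexity
on the linear relation among five vertices is done for instance by
Gu\'eritaud and Schleimer~\cite{GS}, who also treat the self-glued face of a
layered solid torus. We have not seen the Cayley--Hamilton argument elsewhere.
We mention, but do not use, a recent preprint of Ge~\cite{Ge} according to
which a geometric triangulation always exists when the boundary is compact.

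Each section opens with an indication of its essential points. Statements
of~\cite{FP} are numbered as in the arXiv version of September 2001.

\section{Triangulations and the Kojima decomposition}\label{setup}
This section fixes the notation, recalls Kojima's theorem, and states the main
result, Theorem~\ref{main}. Throughout the paper $N$ is a connected, complete,
orientable hyperbolic 3-manifold of finite volume with non-empty geodesic
boundary. The boundary need not be compact.

\paragraph{Minkowski space}
Let $\M$ be $\R^4$ with the product
$\ip xy=-x^0y^0+x^1y^1+x^2y^2+x^3y^3$, and let $\Hyp\subset\M$ be the
hyperboloid model. We realize the universal cover $\nt$ as a convex subset of
$\Hyp$ with $(1,0,0,0)$ in its interior, and we put $C=\R_{>0}\cdot\nt$. The
deck group $\Gamma<SO^+(3,1)$ acts freely on $\Hyp$, so its non-trivial
elements fix no time-like vector.

Each component of $\partial\nt$ is a plane $b^\perp\cap\Hyp$, where $b$ is a
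unit space-like vector with $\ip{\cdot}{b}\leq0$ on $\nt$. Let $\cB$ be the set
of these vectors. A \emph{cross-section} $\cO$ is a family of horospherical
tori bounding disjoint neighbourhoods of the toric cusps, one for each cusp.
These neighbourhoods lift to horoballs $\{-\ip xq\leq1\}$, where $q$ ranges
over a $\Gamma$-invariant set $Q$ of light-like vectors. We set $V=\cB\cup Q$.
If the objects dual to distinct $v,w\in V$ lie at distance $\delta$, then
$-\ip vw$ is $\cosh\delta$, $e^\delta$ or $2e^\delta$, according as none, one
or both of them are horoballs. Therefore
\begin{equation}\label{basic}
v^0>0,\qquad \ip vv\in\{0,1\},\qquad \ip vw\leq-1
\qquad(v,w\in V,\ v\neq w).
\end{equation}
It follows that a sum of three or more distinct elements of $V$ lies in $C$.
So does a sum $v+w$ of two, unless $v,w\in\cB$ and $\ip vw=-1$. In that case
$v+w$ is light-like, and we say that $\{v,w\}$ has \emph{length $0$}.

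To pass to the half-space model, write $\M=\R\times\C\times\R$ with quadratic
form $(a,z,s)\mapsto|z|^2-2as$. Put $e_\infty=(1,0,0)$ and
$e_z=(|z|^2/2,z,1)$, so that $\ip{e_z}{e_\infty}=-1$ and
$\ip{e_z}{e_w}=-|z-w|^2/2$. The vector dual to the horosphere at height $y$ is
$ye_\infty$, and the one dual to the hemisphere of centre $c$ and radius $r$ is
$(e_c-\frac12r^2e_\infty)/r$. A parabolic isometry $g$ fixing $e_\infty$ acts by
$e_z\mapsto e_{z+\tau}$ with $\tau\neq0$. It also fixes $(0,i\tau,0)$, and
checking on the vectors $e_z$ gives
\begin{equation}\label{parabolic}
(g-1)^2x=-|\tau|^2\ip x{e_\infty}\,e_\infty\qquad(x\in\M).
\end{equation}

\paragraph{Cells and convexity}
A \emph{cell} is a finite set $X\subset V$ that spans $\M$ and on which some
linear form $\phi_X$ is identically $1$. Its \emph{faces} and \emph{edges} are
the vertex sets of the faces and edges of its convex hull. A
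\emph{tetrahedron} is a cell with four elements, that is, a basis of $\M$
contained in $V$. We put $X^*=\cone(X)\cap\nt$. By~\eqref{basic}, this is the
polyhedron with ideal vertices $X\cap Q$ and ultra-ideal vertices $X\cap\cB$,
truncated along the planes dual to the latter.

A \emph{geometric decomposition} is a $\Gamma$-invariant family $\cD$ of cells,
finite modulo $\Gamma$, such that the sets $X^*$ form a locally finite
face-to-face tiling of $\nt$. It is a \emph{geometric triangulation} if its
cells are tetrahedra. These are exactly the lifts of the geometric partially
truncated triangulations of~\cite{FP}. The forms $\phi_X$ fit together to a
$\Gamma$-invariant function
\[
f_\cD:C\to\R,\qquad f_\cD\Big(\sum_{v\in X}a_vv\Big)=\sum_{v\in X}a_v
\qquad(X\in\cD,\ a_v\geq0).
\]

\begin{rem}\label{near}
Let $\mu$ be the largest value of $-\ip vw$ for $v,w$ in a common cell of
$\cD$. If $x\in X^*$ and $v\in V\setminus X$, then
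$-\ip xv\geq f_\cD(x)\geq\mu^{-1/2}$, by~\eqref{basic} and $\ip xx=-1$. So the
plane dual to $v\in\cB$, or a small horoball centred at $v\in Q$, meets $X^*$
if and only if $v\in X$.
\end{rem}

\begin{defn}
Let $F$ be the common face of two cells $X,X'$, and let $v'\in X'\setminus F$.
We call $F$ \emph{strictly convex}, \emph{flat} or \emph{concave} according as
$\phi_X(v')$ is greater than, equal to or less than $1$. In the first two cases
$F$ is \emph{convex}.
\end{defn}
The definition records the sign, on the side of $X'$, of the form
$\phi_X-\phi_{X'}$, which vanishes on $F$. It is therefore independent of $v'$
and symmetric in $X,X'$.

\paragraph{Canonical decomposition}
For $p\in\M$ put $\psi_p=-\ip p\cdot$ and
$\cB(p)=\{b\in\cB:\psi_p(b)=1\}$. We call $p$ a \emph{support vector} if it is
future-pointing, it is time-like or a multiple of an element of $Q$, we have
$\psi_p\geq1$ on $\cB$, and $\cB(p)$ spans $\M$. The time-like support vectors
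are the vectors $u/\sinh d(u,\partial\nt)$, with $u$ a vertex of the cut-locus
of $\partial\nt$. For $q\in Q$ we set $h_q=\min_{b\in\cB}\psi_q(b)$ and
$\hat q=q/h_q$. Thus $\log h_q$ is the distance from the horoball to
$\partial\nt$, and $\hat q$ does not depend on $\cO$.

\begin{teo}[Kojima~\cite{Ko}]\label{kojima}
Each $\hat q$ is a support vector, and the convex hull of $\cB(\hat q)$ is a
$3$-dimensional polyhedron with compact faces. The following cells form a
geometric decomposition $\cK$:
\begin{itemize}
\item the sets $\cB(p)$, for $p$ a time-like support vector;
\item the \emph{pyramids} $W\cup\{q\}$, for $q\in Q$ and $W$ a face of
$\cB(\hat q)$.
\end{itemize}
\end{teo}
The resulting tiling of $\nt$ is independent of $\cO$. It projects to the
canonical decomposition of $N$.

\begin{defn}
A cross-section is \emph{safe} if:
\begin{enumerate}
\item[(S1)] $-\ip q{q'}>h_q+h_{q'}$ for all distinct $q,q'\in Q$;
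\item[(S2)] $-\ip pq>1$ for all $q\in Q$ and all time-like support vectors $p$.
\end{enumerate}
\end{defn}
By the distance formulae, (S1) is the first condition
of~\cite[Proposition 4.7]{FP} and (S2) follows from the second. So every
cross-section allowed in~\cite{FP} is safe.

\paragraph{Outline of the algorithm}
Write $T_{ijkl}=\{v_i,v_j,v_k,v_l\}$. The face shared by two tetrahedra
$T_{0123}$ and $T_{1234}$ is \emph{admissible} if
\begin{equation}\label{circuit}
a_0v_0+a_4v_4=a_1v_1+a_2v_2+a_3v_3\qquad\text{with all }a_i>0.
\end{equation}
The \emph{two-to-three move} replaces these tetrahedra by
$T_{0124},T_{0134},T_{0234}$, and does the same to their
$\Gamma$-translates. Its inverse, the \emph{three-to-two move}, removes an edge
of valence three. Valences are always counted in $\nt$. Starting from a
geometric triangulation, the algorithm of~\cite{FP} runs as follows, with exact
real arithmetic:
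\begin{enumerate}
\item Choose a safe cross-section.
\item If no face is concave, erase the flat faces and output the result.
\item Otherwise, find a concave face that is admissible or has an edge of
valence three, destroy it by the corresponding move, and return to step 2.
If there is no such face, give up.
\end{enumerate}

\begin{teo}[Frigerio--Petronio]\label{main}
Let $\cT$ be a geometric triangulation of $N$.
\begin{enumerate}
\item A safe cross-section can be computed from $\cT$.
\item If $\cO$ is safe, a geometric decomposition $\cD$ is a subdivision of
$\cK$ if and only if all its faces are convex, and then $\cK$ is obtained by
erasing the flat ones. In particular, $\cD=\cK$ if and only if all the faces of
$\cD$ are strictly convex.
\item For any $\cO$, the type of a face of $\cT$ is given by the sign of an
explicit function of the dihedral angles and of the sizes of the horospherical
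triangles.
\item For any $\cO$, a face between $\Gamma$-equivalent tetrahedra is strictly
convex. So are the three faces at an edge of valence three, if two of its
tetrahedra are equivalent. Each move in step $3$ yields a geometric
triangulation.
\item For any $\cO$, there is a number $\nu(N,\cO,\cT)$ that bounds the length
of every sequence of moves between geometric triangulations that starts at
$\cT$ and destroys a concave face at each move.
\end{enumerate}
Hence the algorithm stops after at most $\nu$ moves and, unless it gives up,
outputs the Kojima decomposition.
\end{teo}

\section{Choice of heights}\label{heights}
Here we prove points (1) and (2) of Theorem~\ref{main}. The explicit height is
given in Proposition~\ref{height}.

\paragraph{Recognizing the canonical decomposition}
We show that convexity determines the function $f_\cD$, and that safety makes
$\cK$ strictly convex.

\begin{lemma}\label{global}
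If all the faces of $\cD$ are convex, then $\phi_X\geq1$ on $V$ for every
$X\in\cD$.
\end{lemma}
\begin{proof}
Fix $v\in V$. Take $x$ in the interior of $X^*$, outside the countably many
proper subspaces spanned by $v$ and an edge of $\cD$. The ray $x+sv$, $s\geq0$,
stays in $C$ until it reaches $v^\perp$ if $v\in\cB$. If $v\in Q$, it stays in
$C$ and projects to a geodesic tending to $v$. By Remark~\ref{near} and local
finiteness, it passes through cells $X=X_0,\dots,X_r$ with $v\in X_r$, crossing
a face transversely each time. The form $\phi_{X_i}-\phi_{X_{i+1}}$ vanishes on
the face crossed and is non-negative on the side to which $v$ points. Hence
$\phi_{X_0}(v)\geq\dots\geq\phi_{X_r}(v)=1$.
\end{proof}

\begin{lemma}\label{strict}
If $\cO$ is safe, all the faces of $\cK$ are strictly convex.
\end{lemma}
\begin{proof}
If $X=\cB(p)$ with $p$ time-like, then $\phi_X=\psi_p$ exceeds $1$ on
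$\cB\setminus X$ by definition, and on $Q$ by (S2). It remains to consider
adjacent pyramids $X=W\cup\{q\}$ and $X'=W'\cup\{q'\}$. Put
$\eta=\phi_X-\psi_{\hat q}$. This form vanishes on $W$, and $\eta(q)=1$.

Suppose $q=q'$. Since $W$ is a face of $\cB(\hat q)$, the form $\eta$ has a
constant non-zero sign on $\cB(\hat q)\setminus W$. If $g\in\Gamma$ is a
parabolic fixing $q$ and $b\in\cB(\hat q)$, then $g^nb\in\cB(\hat q)$, and
$\eta(g^nb)\to+\infty$ by~\eqref{parabolic}. So the sign is positive, and
$\phi_X=1+\eta>1$ on $W'\setminus W$.

Suppose $q\neq q'$. Then $W=W'$ spans $(\hat q-\hat q')^\perp$, which contains
$\hat q+\hat q'$. The equality $\eta(\hat q+\hat q')=0$ reads
\[
\frac1{h_q}+\frac{\phi_X(q')}{h_{q'}}=\frac{-\ip q{q'}}{h_qh_{q'}},
\]
and (S1) gives $\phi_X(q')>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Assume that the faces of $\cD$ are convex. Let $x\in C$ lie in the cone on
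$X\in\cD$, and write $x=\sum a_vv$ with $a_v\geq0$ and $v$ ranging over a cell
of $\cK$. Lemma~\ref{global} gives $f_\cD(x)=\phi_X(x)\geq\sum a_v=f_\cK(x)$.
By Lemma~\ref{strict} we may exchange $\cD$ and $\cK$, so $f_\cD=f_\cK$. The set
where this function is not locally linear is the union of the strictly convex
faces of $\cD$, and it is also the union of all the faces of $\cK$. Thus erasing
the flat faces of $\cD$ gives $\cK$.

Conversely, if $\cD$ subdivides $\cK$, Remark~\ref{near} shows that each cell of
$\cD$ is a subset of a cell of $\cK$. They have the same linear form, so the
faces of $\cD$ are convex by Lemmas~\ref{global} and~\ref{strict}.
\end{proof}

\paragraph{An explicit height}
Place a toric cusp at $\infty$ in the half-space model. The components of
$\partial\nt$ become hemispheres over disjoint open discs in $\C$. Let $d$ be
the diameter of a fundamental domain $\Omega\subset\C$ for the stabilizer of
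$\infty$. Every point of $\C$ lies within $d$ of a translate of any given centre.
Applying this to a point on the boundary of a disc, we see that all radii are
at most $d$. Let $r_1$ be the largest radius, and let $r_2\in(0,r_1)$ be any
upper bound for the radii other than $r_1$.

These numbers exist and can be computed from $\cT$. Developing the link of the
cusp gives $\Omega$. Develop further tetrahedra until some hemisphere appears,
and let $\rho$ be its radius. Any hemisphere of radius at least $\rho/2$ has a
translate whose top lies in $\Omega\times[\rho/2,d]$. Choose a closed hyperbolic
ball that contains this set and meets the initial truncated tetrahedron. Its
intersection with $\nt$ is compact and convex. So it meets finitely many
truncated tetrahedra, and we find them all by successively adding neighbours
that meet the ball. Their vertices include all the translates just mentioned.
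Then $r_1$ is the largest radius found, and for $r_2$ we take the maximum of
$\rho/2$ and the radii found below $r_1$. Point (1) of Theorem~\ref{main} now
follows from the next result.

\begin{prop}\label{height}
Cutting each toric cusp at a height $y\geq d^2/(r_1-r_2)$ gives a safe
cross-section.
\end{prop}
\begin{proof}
Rescale so that $r_1=1$. Then $\hat q=e_\infty$ and $h_q=y$, and $y>1$ because
$d\geq1$. Let $p\neq\hat q$ be a support vector. We have $s=-\ip p{\hat q}>0$,
so $p=se_z+ae_\infty$ for some $z\in\C$ and $a\in\R$. For the hemisphere $b$ of
centre $c$ and radius $r$,
\[
r\,\psi_p(b)=a+\tfrac s2\big(|z-c|^2-r^2\big).
\]
Since $\cB(p)$ spans $\M$, it is not contained in $\cB(\hat q)$. So
$\psi_p(b)=1$ for some hemisphere of radius $r\leq r_2$. On the other hand,
$\psi_p\geq1$ at a hemisphere of radius $1$ centred within $d$ of $z$. These two
facts give
\[
r\geq a-\tfrac s2r^2,\qquad 1\leq a+\tfrac s2(d^2-1).
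\]
Subtracting, we get $1-r_2\leq1-r<sd^2/2$, whence $-\ip pq=ys>2$.

This proves (S2). For $p=\hat q'$ it gives $-\ip q{q'}>2h_{q'}$, and by symmetry
$-\ip q{q'}>2h_q$. This proves (S1). Finally, $h_q>1$ and $-\ip q{q'}>2$ show
that the horoballs miss $\partial\nt$ and each other, so they do define a
cross-section.
\end{proof}

\begin{rem}
The height chosen in~\cite[Proposition 4.11]{FP} is at least $k^2/r_1$, where
$k=\sqrt3\,(r_1^2+d^2/4)/(r_1-r_2)\geq\sqrt3\,r_1d/(r_1-r_2)$. It exceeds
$3d^2/(r_1-r_2)$, so Proposition~\ref{height} covers it.
\end{rem}

\section{Moduli and the tilt formula}\label{tilts}
Proposition~\ref{tilt} below is point (3) of Theorem~\ref{main}. It translates
convexity into the usual moduli. No other part of the proof depends on this
section.

\paragraph{Tilts from dual bases}
Let $\Delta=\{v_1,\dots,v_4\}$ be a tetrahedron, with dihedral angle
$\theta_{ij}$ at the edge $\{v_i,v_j\}$. The angle is $0$ at an edge of length
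$0$. We always assume $\{i,j,k,l\}=\{1,2,3,4\}$. Let $m_i$ be the outward unit
normal to the face opposite $v_i$. The Gram matrix $G$ of the normals has
$G_{ii}=1$ and $G_{ij}=-\cos\theta_{kl}$. Put $D_i=-\ip{m_i}{v_i}>0$ and
$p=\sum_jm_j/D_j$. Then $\phi_\Delta=\psi_p$, and the \emph{tilts} of $\Delta$
are the numbers
\[
t_i=\ip{m_i}p=\frac1{D_i}-\sum_{j\neq i}\frac{\cos\theta_{kl}}{D_j}.
\]

\begin{prop}\label{tilt}
A face is strictly convex, flat or concave according as the sum of its two tilts
is negative, zero or positive. If $v_i\in\cB$, then
$D_i=\big((G^{-1})_{ii}\big)^{-1/2}$. If $v_i\in Q$ and the horospherical
triangle at $v_i$ has circumradius $\rho$, then
\[
D_i=\frac{\sum_{j\neq i}\sin\theta_{ij}\cos\theta_{kl}}
{2\rho\prod_{j\neq i}\sin\theta_{ij}}.
\]
\end{prop}
\begin{proof}
Let $\Delta$ and $\Delta'$ share a face, with tilts $t,t'$, and let $m$ be its
normal pointing towards $\Delta'$. The vector $p-p'$ is orthogonal to the face,
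so it equals $(t+t')m$. Thus $\phi_\Delta-\phi_{\Delta'}=-(t+t')\ip m\cdot$,
which proves the first assertion.

The bases $(m_j)$ and $(-v_j/D_j)$ are dual, so their Gram matrices are inverse
to each other. In particular $\ip{v_i}{v_i}=D_i^2(G^{-1})_{ii}$, which proves the
second.

Let $v_i\in Q$. The horospherical triangle has sides
$\ell_j=2\rho\sin\theta_{ij}$ and area $A=2\rho^2\prod_{j\neq i}\sin\theta_{ij}$.
The Euclidean distance from a point $x$ of the triangle to the $j$-th side is
$-\ip x{m_j}$. Hence $-\ip x{\sum_{j\neq i}\ell_jm_j}=2A=-\ip x{2Av_i}$. Such
points $x$ span $\M$, so $\sum_{j\neq i}\ell_jm_j=2Av_i$. Pairing with $m_i$ gives
the last formula.
\end{proof}

\paragraph{Moduli}
The same matrix shows which angles can occur. This is~\cite[Theorem 2.2]{FP};
see also~\cite{Fu,BB,U2}. It is not needed for Theorem~\ref{main}.

\begin{prop}
Assign angles $\theta_{ij}\in[0,\pi)$ to the edges of an abstract tetrahedron.
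They are the dihedral angles of a partially truncated tetrahedron if and only
if, at each vertex, either their sum is less than $\pi$, or it equals $\pi$ and
all three are positive. The second case occurs exactly at the ideal vertices.
The tetrahedron is unique up to isometry.
\end{prop}
\begin{proof}
The condition is necessary because vertex links are hyperbolic or Euclidean
triangles. Conversely, define $G$ as above and fix $i$. Let $S$ be the
$3\times3$ Schur complement of the entry $G_{ii}$. Then
\[
S_{jj}=\sin^2\theta_{kl},\qquad
-S_{jk}=\cos\theta_{il}+\cos\theta_{jl}\cos\theta_{kl}\geq\sqrt{S_{jj}S_{kk}},
\]
with equality exactly when the sum at the vertex $l$ is $\pi$. In all cases
$S_{jk}<0$. Expanding the determinant gives $\det S<0$. Since $S$ has
non-negative trace, $G$ has signature $(3,1)$. So $G$ is the Gram matrix of a
basis $(m_j)$ of $\M$, unique up to $O(3,1)$.

Let $(-w_j)$ be the dual basis. The Gram matrix of $w_j,w_k,w_l$ is $S^{-1}$,
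and computing cofactors we find
\[
\ip{w_l}{w_l}\geq0,\qquad \ip{w_j}{w_k}<0,\qquad
\ip{w_j}{w_k}^2\geq\ip{w_j}{w_j}\ip{w_k}{w_k}.
\]
The first is an equality exactly when the sum at $l$ is $\pi$, and the last
exactly when $\theta_{jk}=0$. As $i$ was arbitrary, the four vectors can be
rescaled to satisfy the last two conditions in~\eqref{basic}. Their sum is then
time-like, and moving it to the positive time axis yields the first condition.
They are the vertices of the required tetrahedron.
\end{proof}

\section{Computing the canonical decomposition}\label{moves}
In this section we prove point (4) of Theorem~\ref{main}, for an arbitrary
cross-section. The essential step is Theorem~\ref{self}.

\paragraph{Geometric moves}
Everything about a move can be read from relation~\eqref{circuit}.

\begin{lemma}\label{valence}
If the edge $\{v_0,v_4\}$ lies in exactly three tetrahedra
$T_{0124},T_{0134},T_{0234}$, then~\eqref{circuit} holds. Whenever
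\eqref{circuit} holds, $v_0+v_4\in C$.
\end{lemma}
\begin{proof}
Modulo $v_0$ and $v_4$, any two of $v_1,v_2,v_3$ lie on opposite sides of the
line spanned by the third. This gives the relation with $a_1,a_2,a_3>0$. Looking
at time coordinates, we may assume $a_0>0$. If $a_4\leq0$, then $v_0$ is a
non-negative combination of the other four vectors, and~\eqref{basic} gives the
contradiction $\ip{v_0}{v_0}<0$.

The product of the two sides of~\eqref{circuit} is negative by~\eqref{basic}, so
their common value is time-like. Hence $\{v_0,v_4\}$ does not have length $0$.
\end{proof}

In particular, a two-to-three move between geometric triangulations always takes
place at an admissible face.

\begin{lemma}\label{flip}
Let $v_0,\dots,v_4\in V$ span $\M$ and satisfy~\eqref{circuit}, and put
$\kappa=a_1+a_2+a_3-a_0-a_4$. The pair $T_{0123},T_{1234}$ and the triple
$T_{0124},T_{0134},T_{0234}$ triangulate the same cone. Let $f^{(2)}$ and
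$f^{(3)}$ be the associated piecewise linear functions.
\begin{itemize}
\item If $\kappa<0$, the inner face of the pair is concave and those of the
triple are strictly convex. Moreover $f^{(3)}\geq f^{(2)}$, and
$f^{(2)}(v_0+v_4)<2$.
\item If $\kappa>0$, the inner faces of the triple are concave and that of the
pair is strictly convex. Moreover $f^{(2)}\geq f^{(3)}$.
\item If $\kappa=0$, all these faces are flat.
\end{itemize}
\end{lemma}
\begin{proof}
Applying the linear forms of the tetrahedra to~\eqref{circuit}, we get
$\phi_{T_{0123}}(v_4)=1+\kappa/a_4$ and $\phi_{T_{0124}}(v_3)=1-\kappa/a_3$, and
similarly for the other faces.

The expressions of a point $x$ of the cone as $\sum c_iv_i$ with $c_i\geq0$ form
a segment parallel to $(a_0,-a_1,-a_2,-a_3,a_4)$. One end has $c_0c_4=0$ and
locates $x$ in the pair. The other has $c_1c_2c_3=0$ and locates $x$ in the
triple. Summing coefficients gives $f^{(3)}(x)-f^{(2)}(x)=-s\kappa$ with
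$s\geq0$. For $x=v_0+v_4$ the two ends differ, so $s>0$, and $f^{(3)}(x)=2$.
\end{proof}

\paragraph{Self-adjacent tetrahedra}
We now show that concavity keeps the tetrahedra of a move distinct in $N$.

\begin{teo}\label{self}
If $g\in\Gamma$ and the tetrahedra $\Delta$ and $g\Delta$ of a geometric
triangulation are adjacent, their common face is strictly convex.
\end{teo}
\begin{proof}
Let $F'$ be the common face and put $F=g^{-1}F'$. Both are faces of $\Delta$.
They are distinct, for otherwise $g$ would fix the time-like sum of the vertices
of $F$. Let $u$ and $u'$ be the vertices of $\Delta$ opposite $F$ and $F'$, and
put $\phi=\phi_\Delta$. We must prove that $\phi(gu)>1$.

Let $\sigma$ be the permutation of $\Delta$ that agrees with $g$ on $F$ and sends
$u$ to $u'$. Since $\det g=1$, and $gu$ and $u'$ lie on opposite sides of $F'$,
this permutation is odd. So it is a $4$-cycle or the transposition $(u\,u')$.

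If $\sigma$ is a $4$-cycle, the vertices of $\Delta$ are $u',gu',g^2u',g^3u'=u$.
Let $\chi$ be the characteristic polynomial of $g$. By the Cayley--Hamilton
theorem,
\[
0=\phi\big(\chi(g)u'\big)=\phi(gu)-1+\chi(1).
\]
As $g$ has a cyclic vector, its fixed subspace has dimension at most one.
Parabolics and pure translations fix a $2$-dimensional subspace, so $g$ is a
screw motion, of length $\ell>0$ and angle $\alpha\notin2\pi\mathbb Z$. Its
eigenvalues are $e^{\pm\ell}$ and $e^{\pm i\alpha}$, whence
\[
\phi(gu)=1-\chi(1)=1+4(\cosh\ell-1)(1-\cos\alpha)>1.
\]

If $\sigma=(u\,u')$, then $gu'=u$ and $g$ fixes the other two vertices $v,w$. The
fixed vector $z=v+w$ cannot be time-like, so it is light-like and $g$ is
parabolic. By~\eqref{parabolic}, $gu-2u+u'=-c\ip{u'}z\,z$ with $c>0$. Applying
$\phi$ gives $\phi(gu)=1-2c\ip{u'}z>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(4)]
The first assertion is Theorem~\ref{self}. At an edge of valence three any two
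of the tetrahedra are adjacent, and the three faces have the same type by
Lemmas~\ref{valence} and~\ref{flip}. This gives the second assertion.

The tetrahedra removed by a move in step 3 are therefore pairwise inequivalent.
They have trivial stabilizers, since the sum of the vertices of a tetrahedron is
time-like. So the translates of their union have disjoint interiors. By
Lemma~\ref{flip} we can retriangulate all these translates at once without
changing their outer faces, and the result is a geometric triangulation.
\end{proof}

\section{Finiteness}\label{finite}
It remains to prove point (5) of Theorem~\ref{main}, which we do with an explicit
bound. Let $\Delta_1,\dots,\Delta_n$ represent the orbits of tetrahedra of $\cT$.
Let $R$ be the largest time coordinate of their vertices, and set
$V_R=\{v\in V:v^0<2R\}$.

\begin{teo}
The set $V_R$ has at most $(4R+3)^4$ elements, and Theorem~\ref{main}(5) holds
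with $\nu=n+(\#V_R)^2$.
\end{teo}
\begin{proof}
By~\eqref{basic}, the elements of $V_R$ have Euclidean norm at most
$\sqrt{1+8R^2}$, and distinct ones satisfy
$|v-w|^2\geq\ip{v-w}{v-w}\geq2$. Comparing volumes of balls in $\R^4$ gives the
first assertion.

Let $\cT=\cT_0,\cT_1,\dots$ be a sequence as in Theorem~\ref{main}(5), and put
$f_i=f_{\cT_i}$. By Lemma~\ref{flip} we have $f_0\leq f_1\leq\cdots$. If the move
from $\cT_i$ to $\cT_{i+1}$ creates an edge $\{v,w\}$, then $v+w\in C$ by
Lemma~\ref{valence}, and
\[
f_0(v+w)\leq f_i(v+w)<2=f_{i+1}(v+w).
\]
So the $\Gamma$-orbit of $\{v,w\}$ determines $i$. After a translation we may
assume that $v+w$ lies in the cone on some $\Delta_j$. It is then a non-negative
combination of the vertices of $\Delta_j$ whose coefficients add up to
$f_0(v+w)<2$. Hence $v^0+w^0<2R$, and $v,w\in V_R$.

The number of two-to-three moves is thus at most $\binom{\#V_R}2$. Each of them
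adds one tetrahedron to $N$ and each three-to-two move removes one, so there are
at most $n+\binom{\#V_R}2$ moves of the latter kind.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
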